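# Nontangential limits and the index of invariant subspaces in $R^t(K,\mu)$, without analytic capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Yang's theorem on boundary values and invariant subspaces in $R^t(K,\mu)$, which contains the theorem of Aleman, Richter and Sundberg for $P^t(\mu)$. Earlier proofs use Tolsa's theorems on analytic capacity and Thomson's coloring scheme. We replace both by a short lemma, proved with Green's formula and a weighted distance function. The same argument handles the unit circle and Lipschitz graphs.

## 1. Introduction

### The theorem

Let $\mu$ be a finite positive measure on a compact set $K\subset\mathbb C$. Let $1\le t<\infty$, with conjugate exponent $t'$. Write $R=R^t(K,\mu)$ for the closure in $L^t(\mu)$ of $\operatorname{Rat}(K)$, the rational functions with poles off $K$.

The set $\Omega$ of *analytic bounded point evaluations* is the largest open subset of $K$ on which the functionals $f\mapsto f(\lambda)$, $f\in\operatorname{Rat}(K)$, are locally uniformly bounded for the $L^t(\mu)$ norm. Each $f\in R$ determines a holomorphic function $\hat f$ on $\Omega$. As in [Y], we assume:

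**(H)** $R$ contains no nontrivial characteristic function, $\Omega$ is nonempty and connected, and $K=\overline\Omega$.

We treat two settings together. In each there are a Jordan domain $U$, a set $E\subset\partial U$, and cones $T(\zeta)$ with vertices $\zeta\in E$.

* **Circle.** Here $\Omega\subset\mathbb D$ and $\mathbb T\subset\partial\Omega$. Put $U=\mathbb D$ and $E=\mathbb T$. Let $T(\zeta)$ be the interior of the convex hull of $\{\zeta\}\cup B(0,1/2)$.
* **Graph.** Let $\psi:\mathbb R\to\mathbb R$ be Lipschitz. Take an open rectangle containing $K$ which the graph of $\psi$ crosses from left to right without meeting the top or bottom. Let $U$ be the part below the graph. Fix $0<\alpha<1/\|\psi'\|_\infty$ and put $T(\zeta)=\{z:|\operatorname{Re}(z-\zeta)|<\alpha\operatorname{Im}(\zeta-z)\}$. Let $E\subset\partial K$ be a Borel subset of the graph whose points $\zeta$ satisfy the following condition.

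**(E)** There is $\kappa=\kappa(\zeta)>0$ such that, for all small $s$, the disc $B(\zeta,s)$ contains a disc of radius $\kappa s$ disjoint from $K\cup\overline U$.

Condition (E) is automatic for the circle. In both settings put
$$E_0=\{\zeta\in E:\ T(\zeta)\cap B(\zeta,\delta)\subset\Omega\text{ for some }\delta>0\}.$$
Let $\mu_a$ be the part of $\mu|_E$ that is absolutely continuous with respect to arc length. We say that $\lambda\to\zeta$ *nontangentially* if $\lambda\in U$ and $|\lambda-\zeta|/\operatorname{dist}(\lambda,\partial U)$ stays bounded.

**Theorem 1.** *Assume (H), in either setting.*

**(a)** *If $f\in R$, then $\hat f$ has nontangential limit $f(\zeta)$ at $\mu_a$-almost every $\zeta\in E_0$.*

**(b)** *Suppose $\mu_a(E_0)>0$. If $M\ne\{0\}$ is a closed subspace of $R$ invariant under multiplication by $\operatorname{Rat}(K)$, then $\dim M/(z-\lambda_0)M=1$ for every $\lambda_0\in\Omega$.*

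**(c)** *If the diameters of the components of $\mathbb C\setminus K$ are bounded away from zero, then $\mu_a(E\setminus E_0)=0$. Hence $E$ can replace $E_0$ in (a) and (b).*

For the circle, this is the whole of the main theorem of Yang [Y, Theorem 1]. There $E_0$ is the strong outer boundary $\partial_{so}\Omega$, and the hypotheses include $\mu|_{\mathbb T}=\mu_a$. For graphs it gives [Y, Theorems 3(b) and 4], with $E$ and $E_0$ the boundaries of type I and type II.

### Previous proofs

Thomson [Th] introduced his coloring scheme to prove that bounded point evaluations exist. Aleman, Richter and Sundberg [ARS1] proved the case $\Omega=\mathbb D$ of Theorem 1 by combining that scheme with Tolsa's results on analytic capacity $\gamma$ [To]. Yang [Y] shortened and extended their proof. The simplest versions I know are [Y] and that of Akeroyd, Conway and Yang [ACY]. Conway and Yang [CY] carry the method to more general $K$.

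These shorter proofs rest on three ingredients:

1. Tolsa's semiadditivity of $\gamma$ and the weak-type capacitary estimate for the maximal Cauchy transform;
2. a lemma, proved by the coloring scheme, which bounds a holomorphic function by its values off a set of small capacity;
3. Plemelj's formula for the boundary curve.

The capacity estimates and the coloring lemma are still the input in Putinar's December 2026 work [P]. Sarkar's recent preprint [S] gives a different route to subadditivity of $\gamma$, through theta functions on the Schottky double.

### What is new

The proof below uses none of these three ingredients. The earlier proofs discard the set where a Cauchy transform $u$ is small, and so must estimate its capacity. We keep $|u|$ as a weight instead. Green's formula shows that every path across an annulus has $|u|$-length bounded below. The $|u|$-distance then gives a cutoff function with gradient $O(|u|)$, and the Cauchy–Pompeiu formula yields
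$$|F(0)|\le C\int|Fu|\,dA\qquad(F\text{ holomorphic}).$$
This argument, Lemma 1, is the main novelty. Because of it, only an $L^1$ estimate is needed at the boundary, and that follows from Fubini's theorem (Lemma 3).

An inequality of this type was obtained in [ARS2] using Tolsa's results; see also [B]. The opposition between crossing paths and barriers goes back to [Th]. Making a cutoff from a weighted distance is a standard device in the theory of extremal length [Z]. The use of identity (4) in part (a), and of the function $\Phi$ in part (b), follows [ARS1] and [Y].

### Tools and notation

Apart from basic real, complex and functional analysis, we use two classical theorems.

* **Differentiation of measures** [M, Chapter 2]. Let $\tau$ be a positive Radon measure in the plane. Let $\nu=k\tau+\nu_s$ be a finite complex measure with $\nu_s\perp\tau$. Then for $\tau$-almost every $\zeta$ we have $|\nu-k(\zeta)\tau|(B(\zeta,s))=o(\tau(B(\zeta,s)))$ as $s\to0$.
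* **The Luzin–Privalov uniqueness theorem** [G, Chapter X]. If a holomorphic function on a Jordan domain with rectifiable boundary has nontangential limit zero on a set of positive length, then it vanishes identically. We need this only for (b).

For a finite compactly supported complex measure $\nu$, put
$$\mathcal C\nu(w)=\int\frac{d\nu(z)}{z-w}.$$
This function is locally integrable for area measure $dA$, and $\bar\partial\,\mathcal C\nu=-\pi\nu$ as distributions. For $B=B(a,r)$ write
$$\langle v\rangle_B=r^{-2}\int_B|v|\,dA,\qquad \tfrac14B=B(a,r/4).$$
Considering $|z-a|\le2r$ and $|z-a|>2r$ separately gives the first estimate below, and Fubini's theorem gives the second:
$$\int_B\frac{dA(w)}{|z-w|}\le\frac{Cr^2}{r+|z-a|},\qquad \langle\mathcal C\nu\rangle_B\le C\int\frac{d|\nu|(z)}{r+|z-a|}.\tag{1}$$

## 2. The key inequality

**Lemma 1.** *Let $u\in C^\infty(\mathbb C)$ equal $1$ outside a compact set, and suppose $\int|\bar\partial u|\,dA\le1/50$.*

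**(i)** *Every polygonal path $\Gamma$ from $\{|z|\le1\}$ to $\{|z|\ge2\}$ satisfies $\int_\Gamma|u|\,ds\ge1/50$.*

**(ii)** *Every $F$ holomorphic near $\{|z|\le2\}$ satisfies $|F(0)|\le8\int_{|z|<2}|Fu|\,dA$.*

*Proof.* (i) Stop the path when it first reaches $|z|=2$, and erase loops. We may thus assume that $\Gamma$ is a simple polygonal arc in $\{|z|\le2\}$ whose endpoints $a,b$ satisfy $|a-b|\ge1$.

The complement of $\Gamma$ in the Riemann sphere is simply connected. So $(z-a)/(z-b)$ has a holomorphic square root there, equal to $1$ at infinity. Put
$$q(z)=z-\frac{a+b}2-(z-b)\sqrt{\frac{z-a}{z-b}}.$$
At infinity, $q(z)=(b-a)^2/(8z)+O(z^{-2})$. On either side of $\Gamma$, $q$ has continuous boundary values of modulus at most
$$\Big|z-\frac{a+b}2\Big|+|(z-a)(z-b)|^{1/2}\le8.$$
Hence $|q|\le8$ off $\Gamma$, by the maximum principle.

Apply Green's formula to $qu$ on a large disc $B(0,N)$ slit along $\Gamma$. With $\oint_\Gamma$ denoting the integral around both sides of the slit,
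$$\int_{|z|=N}qu\,dz=\oint_\Gamma qu\,dz+2i\int q\,\bar\partial u\,dA.$$
Since $u=1$ on $|z|=N$, the left side equals $2\pi i(b-a)^2/8$. Therefore
$$\frac\pi4\le16\int_\Gamma|u|\,ds+\frac{16}{50}.$$
This proves (i), because $\pi/64>2/50$.

(ii) Let $\rho(z)$ be the infimum of $\int_\Gamma|u|\,ds$ over polygonal paths $\Gamma$ from $\overline{\mathbb D}$ to $z$. Then
$$|\rho(z)-\rho(z')|\le\int_{[z,z']}|u|\,ds,$$
so $\rho$ is Lipschitz and $|\nabla\rho|\le|u|$ almost everywhere. Also $\rho=0$ on $\overline{\mathbb D}$, and by (i), $\rho\ge1/50$ for $|z|\ge2$.

The Lipschitz function $\theta=\max(1-50\rho,0)$ therefore equals $1$ on $\overline{\mathbb D}$ and vanishes for $|z|\ge2$. It satisfies $|\bar\partial\theta|=\frac12|\nabla\theta|\le25|u|$ almost everywhere. The Cauchy–Pompeiu formula for $F\theta$ gives
$$|F(0)|=\frac1\pi\left|\int_{1<|z|<2}\frac{F\,\bar\partial\theta}{z}\,dA\right|\le\frac{25}\pi\int_{|z|<2}|Fu|\,dA.\qquad\blacksquare$$

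We now pass to Cauchy transforms. For $c\in\mathbb C\setminus\{0\}$, call a disc $B$ of radius $r$ **good for $(\nu,c)$** if
$$\langle\mathcal C\nu-c\rangle_B+\frac{|\nu|(B)}r\le\varepsilon_0|c|.$$
Here $\varepsilon_0>0$ is an absolute constant, fixed in the next proof.

**Lemma 2.** *Let $B=B(\lambda,r)$ be good for $(\nu,c)$.*

**(i)** *If $\mathcal C\nu=0$ almost everywhere on a connected open set $V$ that meets $\frac14B$, then $V\subset B$.*

**(ii)** *Every $F$ holomorphic on $B$ satisfies $|cF(\lambda)|\le128\,\langle F\,\mathcal C\nu\rangle_B$.*

*Proof.* After translating, dilating and multiplying $\nu$ by a constant, we may assume $B=B(0,4)$ and $c=1$. Fix $\chi\in C_c^\infty(B)$ equal to $1$ on $B(0,3)$, and put $u=1+\chi\,(\mathcal C\nu-1)$. Then $u=\mathcal C\nu$ on $B(0,3)$, and
$$\bar\partial u=(\mathcal C\nu-1)\bar\partial\chi-\pi\chi\nu$$
is a measure of total variation at most $C\varepsilon_0$. Choose $\varepsilon_0$ so that $C\varepsilon_0\le1/50$. Then Lemma 1 applies to the standard mollifications $u_j$ of $u$.

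If (i) failed, $V$ would contain a polygonal path in $\{|z|\le2\}$ from $\mathbb D$ to $|z|=2$. For large $j$, $u_j$ would vanish on this path, contrary to Lemma 1(i).

Part (ii) follows from Lemma 1(ii), since $u_j\to\mathcal C\nu$ in $L^1(B(0,2))$ and $F$ is bounded there. ∎

## 3. Good discs near the boundary

Let $\omega$ be the measure $dz/(2\pi i)$ on the positively oriented curve $\partial U$. By Cauchy's formula, $\mathcal C\omega=1$ on $U$ and $\mathcal C\omega=0$ off $\overline U$. For a finite complex measure $\nu$, write $\nu=\nu'\omega+\nu_s$ with $\nu_s\perp\omega$.

We have $|\omega|(B(\zeta,s))\le Cs$. So, by differentiation of measures, for almost every $\zeta\in\partial U$ the measure $\sigma=\nu-\nu'(\zeta)\omega$ satisfies
$$|\sigma|(B(\zeta,s))=o(s)\qquad(s\to0).\tag{2}$$
At such a point, $|\sigma|(B(\zeta,s))/s$ is bounded for $s>0$. Fubini's theorem and dominated convergence give
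$$I(s):=\int\frac{s\,d|\sigma|(z)}{(s+|z-\zeta|)^2}=\int_0^\infty\frac{2x}{(1+x)^3}\,\frac{|\sigma|(B(\zeta,sx))}{sx}\,dx\longrightarrow0.\tag{3}$$

For $\lambda\in U$ put $r_\lambda=\frac12\operatorname{dist}(\lambda,\partial U)$ and $B_\lambda=B(\lambda,r_\lambda)$. If $\lambda\to\zeta$ nontangentially, then so do all points of $B_\lambda$.

**Lemma 3.** *Let $\nu$ be a finite complex measure on $K$ that annihilates $\operatorname{Rat}(K)$. For arc-length almost every $\zeta\in E$,*
$$\langle\mathcal C\nu-\nu'(\zeta)\rangle_{B_\lambda}+\frac{|\nu|(B_\lambda)}{r_\lambda}\longrightarrow0\qquad\text{as }\lambda\to\zeta\text{ nontangentially}.$$
*In particular, if $\nu'(\zeta)\neq0$, then $B_\lambda$ and $\frac14B_\lambda$ are eventually good for $(\nu,\nu'(\zeta))$.*

*Proof.* Fix $\zeta\in E$ satisfying (2). Put $s=2|\lambda-\zeta|$ and $D=B(\zeta,s)$, and let $D'\subset D$ be the disc given by (E). Both $\mathcal C\nu$ and $\mathcal C\omega$ vanish on $D'$. So for $w'\in D'$ and almost every $w\in D$,
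$$|\mathcal C\sigma(w)|=|\mathcal C\sigma(w)-\mathcal C\sigma(w')|\le\int\frac{2s\,d|\sigma|(z)}{|z-w|\,|z-w'|}.$$
Integrate over $w\in D$ and $w'\in D'\subset D$, and use the first estimate of (1) on $D$ in each variable. This gives
$$\langle\mathcal C\sigma\rangle_D\le C\kappa^{-2}I(s)\to0.$$
Now $B_\lambda\subset D\cap U$, and $s/r_\lambda$ is bounded. On $B_\lambda$ we have $\sigma=\nu$ and $\mathcal C\sigma=\mathcal C\nu-\nu'(\zeta)$. The last estimate and (2) therefore prove the lemma. ∎

## 4. Routine facts

The facts in this section are standard and are also used in [Y]. For Lemma 4(i), compare [C, Lemma VII.1.7]. We include proofs for completeness.

For a subspace $M\subset L^t(\mu)$, let $M^\perp$ be the set of $g\in L^{t'}(\mu)$ with $\int fg\,d\mu=0$ for all $f\in M$.

**Lemma 4.** **(i)** *There is $G\in R^\perp$ with $G\ne0$ $\mu$-almost everywhere.*

**(ii)** *For $f\in R$ there is a holomorphic map $\lambda\mapsto Q_\lambda f$ from $\Omega$ to $R$ such that $(z-\lambda)Q_\lambda f=f-\hat f(\lambda)$.*

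*Proof.* (i) Choose a sequence $(g_n)$ in the unit ball of $R^\perp$ whose common zero set $Z$ has the least possible measure. Every $g\in R^\perp$ vanishes almost everywhere on $Z$. By Hahn–Banach, $R$ contains the characteristic function of every Borel subset of $Z$. If $\mu(Z)>0$, then (H) forces $\mu$ to be a point mass, which would make $\Omega$ empty. So $\mu(Z)=0$.

For $\mu$-almost every $z$, the power series $\sum s^ng_n(z)$ converges for $|s|<1/2$ and is not identically zero. It therefore has only countably many zeros. By Fubini's theorem, $G=\sum s^ng_n$ works for almost every $s\in(0,1/2)$.

(ii) For $f\in\operatorname{Rat}(K)$, let $Q_\lambda f\in\operatorname{Rat}(K)$ be the difference quotient. It depends holomorphically on $\lambda$. Suppose $\overline{B(a,2\delta)}\subset\Omega$ and $|\lambda-a|<\delta$. On $B(a,2\delta)$ the maximum principle gives $|Q_\lambda f|\le C\|f\|$. Elsewhere $|Q_\lambda f|\le(|f|+C\|f\|)/\delta$. Thus $\|Q_\lambda f\|\le C\|f\|$ locally uniformly in $\lambda$, and the claim follows by density. ∎

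Fix $G$ as in (i) from now on. For each $f\in R$, the measure $fG\mu$ annihilates $\operatorname{Rat}(K)$. Since $\int(Q_\lambda f)G\,d\mu=0$, we also have
$$\hat f\;\mathcal C(G\mu)=\mathcal C(fG\mu)\qquad\text{almost everywhere on }\Omega.\tag{4}$$
For $f\in\operatorname{Rat}(K)$, the same reasoning gives (4) almost everywhere on $K$, with $f$ in place of $\hat f$.

**Lemma 5.** **(i)** *For arc-length almost every $\zeta\in E_0$, we eventually have $B_\lambda\subset\Omega$ as $\lambda\to\zeta$ nontangentially.*

**(ii)** *If $\Phi$ is holomorphic on $\Omega$ and has nontangential limit zero on a Borel subset of $E_0$ of positive length, then $\Phi\equiv0$.*

*Proof.* The set $E_0$ is the union of the sets
$$X_n=\{\zeta\in E:T(\zeta)\cap B(\zeta,1/n)\subset\Omega\},$$
which are relatively closed in $E$.

(i) Let $\zeta$ be a density point of $X_n$, and let $w\to\zeta$ nontangentially. Project $w$ radially onto the circle, or vertically onto the graph. By density, the projection is within $o(|w-\zeta|)=o(\operatorname{dist}(w,\partial U))$ of some $\zeta'\in X_n$. Hence eventually $w\in T(\zeta')\cap B(\zeta',1/n)\subset\Omega$. Apply this to the points $w\in B_\lambda$.

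(ii) For some $n$, the given set contains a compact $X\subset X_n$ of positive length and of diameter much smaller than $1/n$. Cut off the cones $T(\zeta)$, $\zeta\in X$, along one circle centered at $0$, or along one horizontal line. Choose the cut so that the truncated cones have a common point and diameters less than $1/n$. Their union is the usual sawtooth domain: a Jordan domain in $\Omega\cap U$ whose boundary is rectifiable and contains $X$. By Luzin–Privalov, $\Phi$ vanishes there, and hence on the connected set $\Omega$. ∎

## 5. Proof of Theorem 1

Put
$$u=\mathcal C(G\mu),\qquad c=c(\zeta)=(G\mu)'(\zeta)=G(\zeta)\mu'(\zeta).$$
Then $c(\zeta)\neq0$ for $\mu_a$-almost every $\zeta$. All limits $\lambda\to\zeta$ below are nontangential.

### Part (a)

For $\mu_a$-almost every $\zeta\in E_0$, we have $c\ne0$, Lemma 5(i) holds, and Lemma 3 holds for both $G\mu$ and $fG\mu$. Fix such a point. Eventually $B_\lambda$ lies in $\Omega$ and is good for $(G\mu,c)$. Apply Lemma 2(ii) to $F=\hat f-f(\zeta)$ and use (4):
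$$\frac{|c|}{128}\,|\hat f(\lambda)-f(\zeta)|\le\langle\mathcal C(fG\mu)-f(\zeta)c\rangle_{B_\lambda}+|f(\zeta)|\,\langle u-c\rangle_{B_\lambda}.$$
Both terms on the right tend to zero by Lemma 3.

### Part (b)

*Step 1: if $f\in R$ and $\hat f\equiv0$, then $f=0$.* Put $\nu=fG\mu$. Then $\mathcal C\nu$ vanishes off $K$, and by (4) it vanishes almost everywhere on $\Omega$.

Suppose $\nu\neq0$. Then $\mathcal C\nu\ne0$ on a set of positive area. So $\mathcal C\nu$ has a Lebesgue point $a\in K=\overline\Omega$ at which $\mathcal C\nu(a)\ne0$ and $|\nu|(B(a,r))=O(r^2)$. Every small disc centered at $a$ is good for $(\nu,\mathcal C\nu(a))$. By Lemma 2(i), each of these discs contains $\Omega$, which is absurd. Thus $\nu=0$, and so $f=0$.

*Step 2: for $f,g\in M$ and $\lambda\in\Omega$,*
$$W(\lambda):=\hat g(\lambda)Q_\lambda f-\hat f(\lambda)Q_\lambda g\in M.$$
Let $\varphi\in M^\perp$. The function $\Phi(\lambda)=\int W(\lambda)\varphi\,d\mu$ is holomorphic on $\Omega$. Since $(z-\lambda)W(\lambda)=\hat g(\lambda)f-\hat f(\lambda)g$, we have
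$$\Phi=\hat g\;\mathcal C(f\varphi\mu)-\hat f\;\mathcal C(g\varphi\mu)\qquad\text{almost everywhere on }\Omega.$$
The measures $f\varphi\mu$ and $g\varphi\mu$ annihilate $\operatorname{Rat}(K)$, because $M$ is invariant.

For $\mu_a$-almost every $\zeta\in E_0$, part (a) gives $\hat f\to f(\zeta)$ and $\hat g\to g(\zeta)$ uniformly on $B_\lambda$. By Lemma 3, the two Cauchy transforms converge in mean on $B_\lambda$ to $(f\varphi\mu')(\zeta)$ and $(g\varphi\mu')(\zeta)$. The limiting products cancel, so the mean value property gives
$$|\Phi(\lambda)|\le\langle\Phi\rangle_{B_\lambda}\to0.$$
As $\mu_a(E_0)>0$, this happens on a set of positive length. Lemma 5(ii) gives $\Phi\equiv0$. Since $\varphi$ was arbitrary, $W(\lambda)\in M$.

*Step 3: the index.* Let $n\ge0$ be the least order of vanishing at $\lambda_0$ among the functions $\hat f$, $f\in M$. It is finite by Step 1. Define a nonzero linear functional on $M$ by
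$$\ell(f)=\lim_{\lambda\to\lambda_0}\frac{\hat f(\lambda)}{(\lambda-\lambda_0)^n},$$
and choose $g\in M$ with $\ell(g)=1$. Clearly $(z-\lambda_0)M\subset\ker\ell$. Conversely, if $\ell(f)=0$, then Step 2 gives
$$Q_{\lambda_0}f=\lim_{\lambda\to\lambda_0}\frac{W(\lambda)}{(\lambda-\lambda_0)^n}\in M.$$
Also $\hat f(\lambda_0)=0$, so $f=(z-\lambda_0)Q_{\lambda_0}f$. Hence $(z-\lambda_0)M=\ker\ell$, which has codimension one in $M$.

### Part (c)

By Lemma 3, for $\mu_a$-almost every $\zeta\in E$ there is $\delta>0$ such that $B_\lambda$ and $\frac14B_\lambda$ are good for $(G\mu,c)$ whenever $\lambda\in T(\zeta)\cap B(\zeta,\delta)$. Decrease $\delta$ so that these discs are too small to contain a component of $\mathbb C\setminus K$.

Since $u=0$ off $K$, Lemma 2(i) gives $\frac14B_\lambda\subset K$. For $f\in\operatorname{Rat}(K)$, Lemma 2(ii), (4) and (1) then give
$$|cf(\lambda)|\le128\,\langle\mathcal C(fG\mu)\rangle_{\frac14B_\lambda}\le\frac C{r_\lambda}\|G\|_{L^{t'}(\mu)}\|f\|_{L^t(\mu)}.$$
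So evaluations are locally uniformly bounded on the open set $T(\zeta)\cap B(\zeta,\delta)\subset K$. This set therefore lies in $\Omega$, which means that $\zeta\in E_0$. ∎

## 6. Two further consequences

Lemma 2 also gives the exact growth of point evaluations, which is [Y, Theorem 2] and, for $\Omega=\mathbb D$, [ARS1, Theorem C]. Let $M_\lambda$ be the norm of $f\mapsto\hat f(\lambda)$ on $R$, and let $m$ be normalized arc length on $\mathbb T$.

**Theorem 2.** *In the circle setting, assume (H), let $t>1$, and write $\mu_a=hm$. For $\mu_a$-almost every $\zeta\in E_0$,*
$$(1-|\lambda|^2)^{1/t}M_\lambda\to h(\zeta)^{-1/t}\qquad\text{as }\lambda\to\zeta\text{ nontangentially}.$$

*Proof.* Keep $u$ and $c$ from Section 5, so that $|c|=|G(\zeta)|h(\zeta)$. Put $P_\lambda(z)=(1-|\lambda|^2)/|1-\bar\lambda z|^2$.

For $z\in\overline{\mathbb D}$ and $\lambda\to\zeta$ nontangentially, the quantities $|1-\bar\lambda z|$, $r_\lambda+|z-\lambda|$ and $r_\lambda+|z-\zeta|$ are comparable. Hence (3) shows that, for a finite positive measure $\tau$ on the open disc, $\int P_\lambda\,d\tau\to0$ at almost every $\zeta$. This is the lemma of Kriete and Trent [KT]. Together with Fatou's theorem on Poisson integrals, it gives at almost every $\zeta$
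$$\int P_\lambda\,d\mu\to h(\zeta),\qquad \eta_\lambda:=\Big(\int_{\mathbb D}P_\lambda|G|^{t'}d\mu\Big)^{1/t'}\to0,$$
$$p_\lambda:=\Big(\int_{\mathbb T}P_\lambda|G|^{t'}d\mu\Big)^{1/t'}\to|G(\zeta)|\,h(\zeta)^{1/t'}.$$
Fix such a $\zeta\in E_0$ at which $c\ne0$, Lemma 3 holds for $G\mu$, and Lemma 5(i) holds.

The test function $(1-\bar\lambda z)^{-2/t}$ gives $(1-|\lambda|^2)^{1/t}M_\lambda\ge(\int P_\lambda\,d\mu)^{-1/t}$. This proves the lower bound.

For the upper bound, take $f\in\operatorname{Rat}(K)$ of norm one and put
$$F=(1-|\lambda|^2)^{1/t'}(1-\bar\lambda z)^{2/t-1}f\in R,\qquad H=\mathcal C(FG\mu|_{\mathbb T}).$$
Then $F(\lambda)=(1-|\lambda|^2)^{1/t}f(\lambda)$ and $|F|/|1-\bar\lambda z|=|f|P_\lambda^{1/t'}$. By Hölder's inequality, $|H(\lambda)|\le p_\lambda$, and $|H|\le2p_\lambda$ on $B_\lambda$.

By (4), $Fu-H=\mathcal C(FG\mu|_{\mathbb D})$ almost everywhere on $B_\lambda$. So (1) and Hölder's inequality give $\langle Fu-H\rangle_{B_\lambda}\le C\eta_\lambda$. Apply Lemma 2(ii) to the holomorphic function $cF-H$:
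$$|c|\,|cF(\lambda)-H(\lambda)|\le128\,\big\langle c(Fu-H)-H(u-c)\big\rangle_{B_\lambda}\to0,$$
uniformly in $f$. Hence $|F(\lambda)|\le p_\lambda/|c|+o(1)=h(\zeta)^{-1/t}+o(1)$, uniformly in $f$. ∎

Finally, we recover the existence part of Thomson's theorem [Th]. Hypothesis (H) is not assumed here.

**Corollary.** *Let $\mu$ be a finite positive measure with compact support. If the polynomials are not dense in $L^t(\mu)$, then their point evaluations are uniformly bounded on some disc.*

*Proof.* Take $0\ne g\in L^{t'}(\mu)$ annihilating the polynomials, and put $\nu=g\mu$. Choose a Lebesgue point $a$ of $\mathcal C\nu$ with $c=\mathcal C\nu(a)\ne0$ and $|\nu|(B(a,r))=O(r^2)$. For a fixed small $r$, every disc $B(\lambda,r)$ with $|\lambda-a|<r$ is good for $(\nu,c)$.

Every polynomial $p$ satisfies $p\,\mathcal C\nu=\mathcal C(p\nu)$ almost everywhere. So Lemma 2(ii) and (1) give
$$|cp(\lambda)|\le Cr^{-1}\|g\|_{L^{t'}(\mu)}\|p\|_{L^t(\mu)}\qquad(|\lambda-a|<r).\qquad\blacksquare$$
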